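# Polynomial Ramsey theorems and weak König's lemma do not prove bounded Ramsey's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bounded Ramsey's theorem $\mathsf{BRT}^2_2$ says that every graph on $\mathbb N$ whose cliques have bounded size has an infinite independent set. Le Houérou and Patey showed that every countable topped model of $\mathsf{RCA}_0+\mathsf B\Sigma^0_2+\neg\mathsf I\Sigma^0_2$ has an $\omega$-extension satisfying $\mathsf{ADS}+\neg\mathsf{BRT}^2_2$. We show that the extension can simultaneously satisfy $\mathsf{WKL}_0$, $\mathsf{CAC}$, $2\text{-}\mathsf{WWKL}$, and Ramsey's theorem for all colorings whose finite Ramsey function is bounded by a polynomial of prescribed degree. The bound on the degree cannot be dropped. This answers their questions on $\mathsf{WKL}$ and $\mathsf{CAC}$ negatively. We also show that stable Ramsey's theorem for pairs does not imply $\mathsf{BRT}^2_2$.

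## 1. Introduction

A model $(M,S)$ is *topped* by $Y\in S$ if $S$ consists of the $\Delta_1(Y)$-definable sets. An *$\omega$-extension* adds sets without changing $M$. A graph is *stable* if every vertex is adjacent to almost all or to almost no vertices. We write $\mathsf{ADS}$ for the ascending–descending sequence principle and $\mathsf{CAC}$ for the chain–antichain principle, which implies $\mathsf{ADS}$ [HS]. The principle $2\text{-}\mathsf{WWKL}$ says that every $\Delta^0_2$-definable binary tree of positive measure has a path [ADR].

### Known results

Over $\mathsf{RCA}_0$, the principle $\mathsf{BRT}^2_2$ implies $\mathsf B\Sigma^0_2$ (Hirst). It follows from $\mathsf I\Sigma^0_2$ (Belanger, and independently Yokoyama) and from the Erdős–Moser theorem (Soldà). See [LP] for proofs.

The strongest separations I know of are the two main theorems of Le Houérou and Patey [LP].

1. Every model of $\mathsf{RCA}_0+\mathsf B\Sigma^0_2+\neg\mathsf I\Sigma^0_2$ contains an instance $f$ of $\mathsf{BRT}^2_2$ with no $\Delta_1(f)$ solution.
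2. Every countable topped model of this theory has an $\omega$-extension satisfying $\mathsf{RCA}_0+\mathsf{ADS}+\neg\mathsf{BRT}^2_2$.

They asked three questions.

- Is $\mathsf{BRT}^2_2$ $\Pi^1_1$-conservative over $\mathsf{RCA}_0+\mathsf B\Sigma^0_2$?
- Does $\mathsf{WKL}_0+\mathsf B\Sigma^0_2$ prove $\mathsf{BRT}^2_2$? They report that a proof had been claimed and lost.
- Does $\mathsf{RCA}_0+\mathsf{CAC}$ prove $\mathsf{BRT}^2_2$?

The first has a positive answer by Hwang's recent conservation theorem for $\mathsf{RT}^2_2$ [Hw], as reported in [Pa]. To my knowledge the other two have remained open.

### New results

Call $f:[\mathbb N]^2\to2$ **$d$-polynomial** if there is $C\ge1$ such that, for all $m\geq 1$, every finite set with at least $Cm^d$ elements has an $f$-homogeneous subset with $m$ elements. This is the Erdős–Hajnal property with exponent $1/d$. Let $\mathsf{PRT}(d)$ say that every $d$-polynomial coloring has an infinite homogeneous set. This statement gets stronger as $d$ grows.

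**Theorem A.** *Let $(M,S)$ be a countable topped model of $\mathsf{RCA}_0+\mathsf B\Sigma^0_2+\neg\mathsf I\Sigma^0_2$, and let $d\in M$, possibly nonstandard. There are a stable graph $\mathcal G\in S$ with cliques of bounded size and an $\omega$-extension*
$$(M,S^*)\models \mathsf{WKL}_0+\mathsf B\Sigma^0_2+\mathsf{CAC}+2\text{-}\mathsf{WWKL}+\mathsf{PRT}(d)$$
*in which $\mathcal G$ has no infinite independent set.*

**Corollary A.** *The theory*
$$\mathsf{WKL}_0+\mathsf B\Sigma^0_2+\mathsf{CAC}+2\text{-}\mathsf{WWKL}+\{\mathsf{PRT}(n):n\in\omega\}+\neg\mathsf{BRT}^2_2$$
*is $\Pi^1_1$-conservative over $\mathsf{RCA}_0+\mathsf B\Sigma^0_2+\neg\mathsf I\Sigma^0_2$. In particular, $\mathsf{WKL}_0+\mathsf B\Sigma^0_2+\mathsf{CAC}\nvdash\mathsf{BRT}^2_2$.*

This strengthens result 2 and answers both remaining questions with one model. We also raise result 1 from $\Delta_1$ to $\Sigma_2$.

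**Theorem B.** *Let $(M,Y)\models\mathsf B\Sigma_2+\neg\mathsf I\Sigma_2$. There is a $\Delta_1(Y)$ graph on $M$ with cliques of bounded size such that no $\Sigma_2(Y)$-definable independent set has arbitrarily large $M$-finite subsets.*

**Corollary B.** *Stable Ramsey's theorem $\mathsf{SRT}^2_2$ does not imply $\mathsf{BRT}^2_2$ over $\mathsf{RCA}_0$.*

The next observation shows that $\mathsf{CAC}$ is a special case of $\mathsf{PRT}$, and that $\mathsf{PRT}(d)$ in Theorem A cannot be replaced by $\forall d\,\mathsf{PRT}(d)$.

**Proposition 1** ($\mathsf{RCA}_0$). *(a) $\mathsf{PRT}(2)$ implies $\mathsf{CAC}$. (b) $\forall d\,\mathsf{PRT}(d)$ implies $\mathsf{BRT}^2_2$.*

*Proof.* (a) A poset with $m^2$ elements and no chain of size $m$ splits by height into fewer than $m$ antichains. One of them has at least $m$ elements. So the comparability coloring of any poset is $2$-polynomial.

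(b) By the Erdős–Szekeres bound, a graph with no $\ell$-clique and at least $\binom{\ell+m-2}{\ell-1}$ vertices has an independent set of size $m$. This number is at most $m^{\ell-1}$. So a graph on $\mathbb N$ with no $\ell$-clique is $(\ell-1)$-polynomial, and an infinite homogeneous set for it must be independent. ∎

### Method and credit

We build $\mathcal G$ from finite Ramsey graphs, so that its independent sets are *sparse* in a quantitative sense. We then preserve the absence of infinite sparse sets. Adding a path through a tree costs nothing. Adding a homogeneous set for a $d$-polynomial coloring divides an exponent by $d$. A suitable nonstandard exponent survives any standard number of such divisions.

Running boundedly many constructions along a failure of $\mathsf I\Sigma_2$, and merging them by the finite Ramsey theorem, comes from [LP]. The finite graphs come from Erdős's probabilistic method [Er]. Theorem B adapts Jockusch's diagonalization [Jo]. We use Mathias forcing with first-jump control [CJS], blocking as in [CSY12, LP], and a finite grouping argument in the style of [PY].

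I have not seen the proof in [Hw] and do not use its result. I claim no novelty for preserving $\mathsf B\Sigma^0_2$ alone. The new point is to preserve the failure of $\mathsf{BRT}^2_2$ along with it.

## 2. Preliminaries

Throughout, $M\models\mathsf I\Sigma_1$. We assume that $M$ is countable, except in Section 3, where this is not needed. "Finite" means coded in $M$, and "infinite" means unbounded in $M$. Finite objects are identified with their codes. All probability arguments below are finite counting arguments, valid in $\mathsf I\Sigma_1$.

For $A\subseteq M$, let $\Delta_1(A)$ be the family of sets that are $\Delta_1$-definable in $(M,A)$ with parameters. Write $A'$ for the Turing jump. Let $W^A_e$ be the $e$-th $\Sigma_1(A)$ set, and let $W^A_{e,s}\subseteq[0,s)$ be its enumeration up to stage $s$. We arrange that $W^{Z\oplus G}_{e,s}$ depends only on $Z$ and $G{\restriction}s$.

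The theory $\mathsf{RCA}_0^*$ is $\mathsf{RCA}_0$ with $\Sigma^0_1$-induction replaced by $\Delta^0_1$-induction and the totality of exponentiation. Call $P\subseteq M$ **tame** if $(M,\Delta_1(P))\models\mathsf{RCA}_0^*$. We use three known facts.

**(F1)** (Folklore; see [FKWY, §1] and [Pa, §2].) If $(M,Z)\models\mathsf B\Sigma_2$, then $(M,\Delta_1(Z))\models\mathsf{RCA}_0+\mathsf B\Sigma^0_2$, the set $Z'$ is tame, and $\Delta_1(Z')$ consists of the $\Delta_2(Z)$ sets. Conversely, if $P$ is tame and $Z,Z'\in\Delta_1(P)$, then $(M,Z)\models\mathsf B\Sigma_2$.

**(F2)** (Simpson–Smith [SS].) If $P$ is tame, then every infinite binary tree in $\Delta_1(P)$ has a path $U\subseteq M$ such that $P\oplus U$ is tame.

**(F3)** ([FKWY, Lemma 3.2].) If $Z$ is tame, there is an infinite binary tree in $\Delta_1(Z)$ with the following property. For each path $V\subseteq M$, the columns $X_i=\{y:\langle i,y\rangle\in V\}$, for $i\in M$, form a model of $\mathsf{RCA}_0^*+\mathsf{WKL}$, and $X_0=Z$.

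A recursion relative to a tame oracle may be defined only on a proper cut. The following standard lemma shows that it is nevertheless cofinal.

**Lemma 2.** *Let $P$ be tame, and let $\mathcal C$ and $R\subseteq\mathcal C^2$ belong to $\Delta_1(P)$. Suppose that for each $p\in\mathcal C$ there is $p'>p$ with $R(p,p')$. Starting from $p_0\in\mathcal C$, let $p_{s+1}$ be the least such $p'$ for $p=p_s$. Then $p_s$ is defined for all $s$ in a cut $J$, possibly $J=M$. The relation "$s\in J$ and $p_s=p$" is $\Delta_1(P)$, and $\{p_s:s\in J\}$ is unbounded.*

*Proof.* The step function is $\Delta_1(P)$. Let $J$ be the set of $s$ for which a finite run $p_0<\dots<p_s$ exists. Runs are unique and can be prolonged, so $J$ is a cut. A run ending in $p$ is coded by a subset of $[0,p]$, so the stated relation is $\Delta_1(P)$.

If the $p_s$ were bounded, then $J$ would be $\Delta_1(P)$, so $J=M$ by induction. Since $p_s\ge s$, this is a contradiction. ∎

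By induction along finite runs, a transitive $\Delta_1(P)$ relation that holds between consecutive terms holds between $p_s$ and $p_{s'}$ for all $s<s'$ in $J$.

## 3. Intervals, and the proof of Theorem B

Fix $Y$ with $(M,Y)\models\mathsf B\Sigma_2+\neg\mathsf I\Sigma_2$ for the rest of the paper.

**Lemma 3.** *There are $k\ge1$ and a uniformly $\Delta_1(Y)$ family of possibly empty intervals $E_a\subseteq[a,\infty)$, for $a\ge2$, such that:*

1. *if $a\ne a'$ and $a\equiv a'\pmod k$, then $E_a\cap E_{a'}=\emptyset$;*
2. *$E_a$ is unbounded for unboundedly many $a$.*

*Proof.* Choose $\varphi(i)\equiv\exists u\forall v\,\theta(i,u,v)$, with $\theta\in\Delta_0(Y)$, that holds at $0$, is closed under successor, and fails at some $k$.

For $i<k$, let $g(i,s)$ be the least $u<s$ such that $\forall v<s\,\theta(i,u,v)$, or $s$ if there is none. Then $g(i,s)$ is nondecreasing in $s$. If $\varphi(i)$ holds, then by $\mathsf I\Sigma_1$ it has a least witness $u_i$, and $g(i,s)=u_i$ for all large $s$.

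These $u_i$ are unbounded. Indeed, if they were all at most $b$, the formula
$$i>k\ \lor\ \exists u\le b\,\forall v\,\theta(i,u,v)$$
would violate induction. By $\mathsf B\Sigma_1$ this formula is $\Pi_1(Y)$, which contradicts $\mathsf I\Sigma_1$.

For $a=k(u+2)+i$ with $i<k$, put $E_a=\{s\ge a:g(i,s)=u\}$. For $a<2k$, put $E_a=\emptyset$. Both properties follow. ∎

Call $a$ **permanent** if $E_a$ is unbounded. In that case $E_a$ contains all sufficiently large numbers.

**Lemma 4.** *Let $\ell\in M$, and let $\mathcal G_a$ be uniformly $\Delta_1(Y)$ graphs on the sets $E_a$, none containing an $\ell$-clique. Then the union of their edge sets is a $\Delta_1(Y)$ graph on $M$ with cliques of bounded size.*

*Proof.* An edge $\{x,y\}$ can belong to $\mathcal G_a$ only if $a\le\min(x,y)$, so the union is $\Delta_1(Y)$.

Color each edge by $a\bmod k$, where $a$ is least such that the edge lies in $\mathcal G_a$. By Lemma 3(1), edges of the same color that share a vertex come from the same $a$. So a monochromatic clique is a clique of a single $\mathcal G_a$. The $k$-color Ramsey number for $\ell$, which exists by $\mathsf I\Sigma_1$, therefore bounds the size of all cliques. ∎

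**Proof of Theorem B.** Let $\exists u\forall v\,\psi(e,F,u,v)$ be a universal $\Sigma_2(Y)$ predicate of finite sets $F$, with $\psi\in\Delta_1(Y)$.

For each $a\ge2$ we define $\mathcal G_a$ by recursion on $s\in E_a$. At stage $s$ we specify the set $N(s)$ of neighbors of $s$ below $s$. It will be an independent subset of $E_a\cap[0,s)$ with at most $a$ elements.

At stage $s$, for each $e<a$, look for the least pair $\langle F,u\rangle<s$ such that
$$F\subseteq E_a\cap[0,s),\qquad |F|=a^3,\qquad \forall v<s\ \psi(e,F,u,v).$$
If there is one, put $F_e=F$.

Choose $x_e$ uniformly and independently from each $F_e$ that is defined. For $e\ne e'$, the probability that $x_{e'}\in N(x_e)$ is at most $a/a^3$. There are fewer than $a^2$ ordered pairs $(e,e')$, so some choice gives an independent set. Thus some independent subset of $E_a\cap[0,s)$ of size at most $a$ meets every defined $F_e$. Let $N(s)$ be the least such set.

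This is a primitive recursion relative to $Y$. Each $\mathcal G_a$ is triangle-free, because each $N(s)$ is independent. By Lemma 4, the union has cliques of bounded size.

Let $H$ be a $\Sigma_2(Y)$ set with arbitrarily large finite subsets. By $\mathsf B\Sigma_2$, the predicate "$F\subseteq H$" is $\Sigma_2(Y)$, say with index $e$. Take a permanent $a>e$. Then $H\cap E_a$ has a subset of size $a^3$. By $\mathsf I\Sigma_1$ there is a least pair $\langle F,u\rangle$ with $F\subseteq E_a$, $|F|=a^3$ and $\forall v\,\psi(e,F,u,v)$. By $\mathsf B\Sigma_1$, we have $F_e=F$ at all sufficiently large stages.

So every sufficiently large $s$ has a neighbor in $F\subseteq H$. Since $H$ is unbounded, it is not independent. ∎

**Proof of Corollary B.** Chong, Slaman and Yang [CSY14] constructed a model of $\mathsf{RCA}_0+\mathsf B\Sigma^0_2+\neg\mathsf I\Sigma^0_2+\mathsf{SRT}^2_2$ all of whose sets are $\Delta_2$-definable in its first-order part. Apply Theorem B to a set $Y$ of this model for which $\mathsf I\Sigma_2(Y)$ fails. In $\mathsf{RCA}_0$, every infinite set has arbitrarily large finite subsets. So the resulting graph has no infinite independent set in the model. ∎

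## 4. Sparse sets and the graph for Theorem A

Fix $q\in M$. Its value is chosen in Section 7.

**Lemma 5.** *There are uniformly $\Delta_1(Y)$ nondecreasing functions $\kappa_a:M\to[0,a^{q+3})$, for $a\ge2$, with the following property. If $W^Y_e$ is infinite and $a>e$ is permanent, then $\kappa_a$ takes at least $a^{q+1}$ values on some finite subset of $W^Y_e\cap E_a$.*

*Proof.* Put $\kappa_a(0)=0$. An index $e<a$ *acts* at stage $s$ if it has acted fewer than $a^{q+1}$ times before, and some $x\in W^Y_{e,s}\cap E_a$ satisfies $\kappa_a(x)=\kappa_a(s)$. Put $\kappa_a(s+1)=\kappa_a(s)+1$ if some index acts at stage $s$, and $\kappa_a(s+1)=\kappa_a(s)$ otherwise.

All values are at most $a^{q+2}$. By $\mathsf I\Sigma_1$, the function $\kappa_a$ reaches a final value.

Let $W_e^Y$ be infinite and let $a>e$ be permanent. Then $\kappa_a$ takes its final value at some $x\in W^Y_e\cap E_a$. Once $x$ is enumerated, $e$ does not act, so it has already acted $a^{q+1}$ times. The witnesses for these actions have distinct $\kappa_a$-values. ∎

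For a finite set $F$, let
$$\|F\|_a=\bigl|\{\kappa_a(x):x\in F\cap E_a\}\bigr|.$$

**Definition.** Let $b,t\in M$.

- A set $H$ is **$(b,t)$-sparse** if $\|F\|_a\le ba^t$ for all finite $F\subseteq H$ and all $a\ge2$.
- A set is **$t$-sparse** if it is $(b,t)$-sparse for some $b\in M$.
- A set $Z$ is **$t$-good** if $Y\in\Delta_1(Z)$, $(M,Z)\models\mathsf B\Sigma_2$, and no infinite set in $\Delta_1(Z)$ is $t$-sparse.

For finite $F$, being $(b,t)$-sparse is a $\Delta_1(Y)$ property, since only $a\le\max F$ matter. A $t$-good set is $t'$-good for all $t'\le t$. Applying Lemma 5 with a permanent $a>\max(e,b)$ shows that no infinite $W^Y_e$ is $(b,q)$-sparse. Hence
$$Y\text{ is }q\text{-good}.\tag{1}$$

**Lemma 6.** *There is a stable graph $\mathcal G\in\Delta_1(Y)$ with cliques of bounded size, all of whose independent sets are $2$-sparse.*

*Proof.* Put $Q=q+3$ and $\ell=2Q+3$. For $a\ge2$, put $m=2a(Qa+1)+1$, and consider the random graph on $[0,a^Q)$ with edge probability $1/a$.

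The expected number of $\ell$-cliques is at most
$$a^{Q\ell}a^{-(Q+1)\ell}=a^{-\ell}.$$
Since $(1-1/a)^a\le1/2$ and $a\le2^a$, the expected number of independent sets of size $m$ is at most
$$a^{Qm}(1-1/a)^{ma(Qa+1)}\le2^{-m}.$$
The sum of these bounds is less than $1$. So there is a graph on $[0,a^Q)$ with no $\ell$-clique whose independent sets have size at most $m-1\le4Qa^2$. Let $\Gamma_a$ be the least such graph.

Join $x,y\in E_a$ in $\mathcal G_a$ if $\kappa_a(x)$ and $\kappa_a(y)$ are adjacent in $\Gamma_a$. No $\mathcal G_a$ has an $\ell$-clique, so by Lemma 4 their union $\mathcal G$ has cliques of bounded size. If a finite set $F$ is independent in $\mathcal G$, then $\kappa_a[F\cap E_a]$ is independent in $\Gamma_a$. Hence $\|F\|_a\le4Qa^2$.

For stability, fix $x$ and $a\le x$. Whether $y$ is adjacent to $x$ in $\mathcal G_a$ is eventually constant in $y$, because $E_a$ is an interval and $\kappa_a$ is eventually constant. By $\mathsf B\Sigma_2$, one threshold works for all $a\le x$. ∎

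A finite sequence of nonempty intervals $(u_j,v_j]$ is **$a$-separated** if all the endpoints lie in $E_a$ and $\kappa_a(v_j)<\kappa_a(u_{j+1})$ for consecutive intervals. In that case $a\le u_j<v_j<u_{j+1}$, and
$$\text{a finite set }F\text{ that meets }m\text{ of the intervals has }\|F\|_a\ge m.\tag{2}$$

The next lemma is how we use goodness.

**Lemma 7.** *Let $Z$ be $t$-good, and let $h\in\Delta_1(Z)$ be a function on $[x_0,\infty)$ with $h(x)>x$. For each $b\ge1$ there are $a\ge2$ and an $a$-separated sequence of $ba^t$ intervals of the form $(u,h(u)]$ with $u\ge x_0$.*

*Proof.* By $\mathsf I\Sigma_1(Z)$, the orbit $D=\{x_0,h(x_0),h(h(x_0)),\dots\}$ is an infinite set in $\Delta_1(Z)$. So it is not $(2b,t)$-sparse. Hence for some $a$, with $m=ba^t$, there are $y_0<\dots<y_{2m-1}$ in $D\cap E_a$ whose $\kappa_a$-values strictly increase. Put $u_j=y_{2j}$ for $j<m$. Since $h(u_j)\le y_{2j+1}$, the intervals $(u_j,h(u_j)]$ are $a$-separated. ∎

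## 5. A criterion for goodness, and paths through trees

Fix $t$ and a $t$-good set $Z$. We define operators that control both the jump of a new set and the sparse sets it computes.

For $n\in M$ and a binary string $\sigma$, let $\Theta_n(\sigma)$ be the union, over all $e<n$, of the following sets:

- the singleton $\{s\}$, where $s\le|\sigma|$ is least with $W^{Z\oplus\sigma}_{e,s}\ne\emptyset$, if such an $s$ exists;
- all sets $W^{Z\oplus\sigma}_{e,s}$ with $s\le|\sigma|$ that are $(n,t)$-sparse.

The map $(n,\sigma)\mapsto\Theta_n(\sigma)$ is $\Delta_1(Z)$. It is monotone in $n$ and under extension of $\sigma$. For fixed $e$, the sets in the second item are nested. So, with $b_n=n^2+n+1$,
$$\Theta_n(\sigma)\subseteq[0,|\sigma|]\qquad\text{and}\qquad\Theta_n(\sigma)\text{ is }(b_n,t)\text{-sparse}.\tag{3}$$

**Lemma 8.** *Let $P$ be tame. Suppose that $Z$, a set $G$, and a function $\beta:M\to M$ belong to $\Delta_1(P)$, and that $\Theta_n(\sigma)\subseteq[0,\beta(n)]$ for all $n$ and all $\sigma\prec G$. Then $Z\oplus G$ is $t$-good.*

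*Proof.* By the first item, $W_e^{Z\oplus G}\ne\emptyset$ if and only if $W^{Z\oplus G}_{e,\beta(e+1)}\ne\emptyset$. Thus $(Z\oplus G)'\in\Delta_1(P)$, and (F1) gives $(M,Z\oplus G)\models\mathsf B\Sigma_2$.

If $W_e^{Z\oplus G}$ is $(b,t)$-sparse, take $n>\max(e,b)$. By the second item, $W_e^{Z\oplus G}\subseteq[0,\beta(n)]$, so this set is not infinite. ∎

**Proposition 9.** *Let $Z$ be $t$-good, and let $T$ be a binary tree such that either*

*(a) $T\in\Delta_1(Z)$ and $T$ is infinite, or*

*(b) $T\in\Delta_1(Z')$ and, for some rational $\delta>0$ of $M$, the tree $T$ contains at least a fraction $\delta$ of the strings of each length.*

*Then $T$ has a path $G$ such that $Z\oplus G$ is $t$-good.*

*Proof.* It suffices to find a function $\beta\in\Delta_1(Z')$ for which the tree
$$T_\beta=\{\sigma\in T:\ \Theta_n(\sigma)\subseteq[0,\beta(n)]\text{ for all }n\le|\sigma|\}$$
is infinite. Then (F2) gives a path $G$ through $T_\beta$ with $Z'\oplus G$ tame, and Lemma 8 applies.

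**Case (a).** We claim that for every infinite binary tree $T^*\in\Delta_1(Z)$ and every $n$, there is $x$ such that the tree $\{\sigma\in T^*:\Theta_n(\sigma)\subseteq[0,x]\}$ is infinite.

Suppose not. Let $h(x)$ be the least $y>x$ such that $\Theta_n(\sigma)$ meets $(x,y]$ for every $\sigma\in T^*$ of length $y$. This is a total $\Delta_1(Z)$ function. Lemma 7 gives an $a$-separated sequence of $(b_n+1)a^t$ intervals $(u,h(u)]$. For a long enough $\sigma\in T^*$, the set $\Theta_n(\sigma)$ meets all of them. This contradicts (2) and (3), and proves the claim.

Let $\mathcal C$ consist of the finite sets $p$ of pairs for which
$$T^p=\{\sigma\in T:\Theta_n(\sigma)\subseteq[0,x]\text{ for all }(n,x)\in p\}$$
is infinite. This is a $\Pi_1(Z)$ condition. Let $R(p,p')$ say that $p'=p\cup\{(n,x)\}$ for some $x$, where $n$ is the code of $p$. By the claim, Lemma 2 applies with $P=Z'$ and $p_0=\emptyset$.

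Given $n$, find the first $s$ with $p_s\ge n$, and let $\beta(n)$ be the number $x$ added in passing to $p_{s+1}$. This defines a total $\Delta_1(Z')$ function. If $p_s\ge N$, then every string of length $N$ in $T^{p_{s+1}}$ lies in $T_\beta$, by monotonicity of $\Theta_n$ in $n$. So $T_\beta$ is infinite.

**Case (b).** We claim that for all $n$ and $r\ge1$ there is $x$ with the following property: for every $y$, at most a fraction $1/r$ of the strings $\sigma$ of length $y$ satisfy $\Theta_n(\sigma)\not\subseteq[0,x]$.

Suppose not, and let $h(x)$ be the least $y$ for which the fraction exceeds $1/r$. Then $h\in\Delta_1(Z)$, and $h(x)>x$ by (3). Lemma 7 gives an $a$-separated sequence of $rb_na^t$ intervals $(u,h(u)]$. For a uniformly random string $\sigma$ of sufficient length, $\Theta_n(\sigma)$ meets each interval with probability greater than $1/r$. So some $\Theta_n(\sigma)$ meets more than $b_na^t$ of them. This contradicts (2) and (3), and proves the claim.

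The property of $x$ in the claim is $\Pi_1(Z)$. Let $\beta(n)$ be the least such $x$ for $r=\lceil2^{n+2}/\delta\rceil$. Then $\beta\in\Delta_1(Z')$, and $T_\beta$ contains at least a fraction $\delta/2$ of the strings of each length. ∎

## 6. Homogeneous sets for polynomial colorings

**Proposition 10.** *Let $d,t\ge1$, let $Z$ be $dt$-good, and let $f\in\Delta_1(Z)$ be a $d$-polynomial coloring. Then there is an infinite $f$-homogeneous set $G$ such that $Z\oplus G$ is $t$-good.*

The proof occupies this section. Let $C$ witness that $f$ is $d$-polynomial. We use the operators $\Theta_n$ for the oracle $Z$ and the exponent $t$.

By (F3) and Proposition 9(a), applied with exponent $dt$, there is a $dt$-good set $V$ whose columns $\mathcal V=\{X_i:i\in M\}$ form a model of $\mathsf{RCA}_0^*+\mathsf{WKL}$ containing $Z$. Since $\mathcal V\subseteq\Delta_1(V)$, in fact $(M,\mathcal V)\models\mathsf{WKL}_0$.

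If $\mathcal V$ contains an infinite homogeneous set $G$, then $Z\oplus G\in\Delta_1(V)$ is $t$-good, and we are done. Assume from now on that it does not.

### 6.1. Large sets

The binary tree
$$\{\eta:\ \exists y>|\eta|\ \forall i<|\eta|\ (y\in X_i\leftrightarrow\eta(i)=1)\}$$
is infinite and lies in $\Delta_1(V')$. By (F2) it has a path $U$ such that $P=V'\oplus U$ is tame. Thus
$$\text{for each }N\text{ there are unboundedly many }y\text{ with }\forall i<N\,(y\in X_i\leftrightarrow i\in U).\tag{4}$$

Call $X\in\mathcal V$ **large** if $X=X_i$ for some $i\in U$. By (4), $M$ is large and every large set is infinite. Large sets also have the following property.

**(L)** *If $X$ is large, $x,r\in M$, and $g:X\setminus[0,x]\to[0,r)$ belongs to $\mathcal V$, then some color class of $g$ is large.*

To see this, note that "$X_i=g^{-1}(j)$" is $\Pi_1(V)$. By $\mathsf B\Sigma_2$ there is $N$ such that every color class has an index below $N$. Take $N$ also above an index of $X$ that lies in $U$. Choose $y>x$ as in (4). Then $y\in X$, and the color class of $y$ has an index in $U$.

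### 6.2. Conditions

A set is *$c$-homogeneous* if all its pairs have color $c$. Sets with at most one element are homogeneous for both colors.

A **condition** is a triple $(F_0,F_1,X)$ such that $X$ is large and, for each $c<2$:

- $F_c$ is a finite $c$-homogeneous set lying below $X$;
- $f(u,y)=c$ for all $u\in F_c$ and $y\in X$.

A condition $(F_0',F_1',X^*)$ **extends** $(F_0,F_1,X)$ if $X^*\subseteq X$ and $F_c\subseteq F_c'\subseteq F_c\cup X$ for both $c$. We represent $X$ by an index in $U$. Being a condition and extension are then $\Delta_1(P)$ relations, and extension is transitive.

For a finite set $F$, write $\Theta_n(F)$ for $\Theta_n(\chi_F{\restriction}\max F)$, where $\max\emptyset=0$. Then $\Theta_n(F)\subseteq[0,\max F]$, and $\Theta_n(F)$ is monotone under end-extension of $F$.

A condition **bounds $\Theta_n$ by $x$ on side $c$** if
$$\Theta_n(F_c\cup\tau)\subseteq[0,x]\quad\text{for every finite }c\text{-homogeneous }\tau\subseteq X.$$
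This relation is $\Pi_1(V)$, hence $\Delta_1(P)$.

**Lemma 11.** *For all $n$ and $c<2$, every condition has an extension with $\max F_c>n$.*

*Proof.* By (L), we may assume that $\min X>n$. Given a finite $K\subseteq X$, color each $y\in X$ above $K$ by the tuple $(f(u,y))_{u\in K}$. Let $B$ be a large color class. If some $u\in K$ has color $c$ to the elements of $B$, add $u$ to $F_c$ and replace $X$ by $B$. This is the required extension.

If this happens for no $K$, then every finite $K\subseteq X$ has some $y\in X$ above it with $f(u,y)=1-c$ for all $u\in K$. Repeatedly adding the least such $y$ gives an infinite homogeneous set in $\mathcal V$, contrary to our assumption. ∎

### 6.3. The main lemma

**Lemma 12.** *For every $n$, every condition has an extension that bounds $\Theta_n$ by some $x$ on some side.*

*Proof.* Fix a condition $(F_0,F_1,X)$, and put $x_0=\max(F_0\cup F_1)$.

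For $x\ge x_0$, call a set $B\subseteq X\setminus[0,x]$ **$x$-closed** if there are $c<2$ and a finite $c$-homogeneous $\rho\subseteq X\cap[0,x]$ such that:

(i) $f(u,y)=c$ for all $u\in\rho$ and $y\in B$;

(ii) $\Theta_n(F_c\cup\rho\cup\tau)\subseteq[0,x]$ for every finite $c$-homogeneous $\tau\subseteq B$.

The empty set is $x$-closed, and so is every subset of an $x$-closed set. For finite $B$, being $x$-closed is $\Delta_1(Z\oplus X)$.

A set $B\in\mathcal V$ is $x$-closed whenever all its finite subsets are. Indeed, there are finitely many pairs $(c,\rho)$, and the failure of a pair is witnessed by a finite subset of $B$. If all pairs fail, then $\mathsf B\Sigma_1$ collects these witnesses into one finite subset.

If some large set $B$ is $x$-closed via $(c,\rho)$, replace $F_c$ by $F_c\cup\rho$ and $X$ by $B$. This extension bounds $\Theta_n$ by $x$ on side $c$. So suppose, towards a contradiction, that no large set is $x$-closed for any $x\ge x_0$.

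**Step 1: compactness.** For all $x\ge x_0$ and $r\ge1$, there is $y>x$ such that
$$\text{every }r\text{-coloring of }X\cap(x,y]\text{ has a class that is not }x\text{-closed}.\tag{5}$$
Otherwise, the colorings all of whose classes are $x$-closed form an infinite, at most $r$-branching tree in $\mathcal V$. By $\mathsf{WKL}_0$ in $\mathcal V$, there is an $r$-coloring of $X\setminus[0,x]$ in $\mathcal V$ all of whose classes are $x$-closed. One class is large by (L), contrary to our supposition.

**Step 2: separated intervals.** Put
$$L(x)=C(b_n+1)^d x^{dt}.$$
For $x\ge x_0$, let $h(x)$ be the least $y>x$ satisfying (5) with $r=2^{x+1+L(x)}$. Then $h\in\Delta_1(V)$.

Since $V$ is $dt$-good, Lemma 7 gives $a\ge2$ and an $a$-separated sequence of intervals
$$(u_j,v_j],\qquad v_j=h(u_j),\qquad j<L(a),$$
with $u_j\ge\max(a,x_0)$. Put $m=(b_n+1)a^t$, so that $L(a)=Cm^d$.

**Step 3: making colors constant between blocks.** By downward recursion on $j<L(a)$, we choose sets $B_j\subseteq X\cap(u_j,v_j]$ that are not $u_j$-closed. Such sets are nonempty, and we put $z_j=\min B_j$.

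Suppose $B_{j'}$ has been chosen for all $j'>j$. Color each $y\in X\cap(u_j,v_j]$ by the pair of tuples
$$\bigl(f(w,y)\bigr)_{w\le u_j},\qquad \bigl(f(y,z_{j'})\bigr)_{j<j'<L(a)}.$$
Since $u_j\ge a$, there are at most $2^{u_j+1+L(u_j)}$ colors. By the definition of $h$, some class is not $u_j$-closed. Let $B_j$ be the first such class.

For $j<j'$, $y\in B_j$ and $y'\in B_{j'}$, we now have
$$f(y,y')=f(y,z_{j'})=f(z_j,z_{j'}).\tag{6}$$
The first equality holds because the first tuple is constant on $B_{j'}$ and $y\le u_{j'}$. The second holds because the second tuple is constant on $B_j$.

**Step 4: the polynomial bound.** There are $Cm^d$ points $z_j$. Since $f$ is $d$-polynomial, there are $c<2$ and $j_1<\dots<j_m$ such that $\{z_{j_1},\dots,z_{j_m}\}$ is $c$-homogeneous. By (6), all pairs between different blocks $B_{j_i}$ have color $c$.

We define $c$-homogeneous sets $\rho_i\subseteq B_{j_1}\cup\dots\cup B_{j_i}$ for $i\le m$, starting with $\rho_0=\emptyset$.

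Given $\rho_{i-1}$, the pair $(c,\rho_{i-1})$ satisfies (i) for $B=B_{j_i}$ and $x=u_{j_i}$. Since $B_{j_i}$ is not $u_{j_i}$-closed, (ii) fails. Let $\tau\subseteq B_{j_i}$ be the least witness, and put $\rho_i=\rho_{i-1}\cup\tau$. Then $\rho_i$ is $c$-homogeneous, and $\Theta_n(F_c\cup\rho_i)$ has an element greater than $u_{j_i}$. That element is at most $\max(F_c\cup\rho_i)\le v_{j_i}$.

The recursions in Steps 3 and 4 make bounded $\Delta_1(V)$ choices, so $\mathsf I\Sigma_1(V)$ suffices to carry them out.

By monotonicity, $\Theta_n(F_c\cup\rho_m)$ meets all $m$ intervals $(u_{j_i},v_{j_i}]$. By (2),
$$\|\Theta_n(F_c\cup\rho_m)\|_a\ge m>b_na^t.$$
This contradicts (3). ∎

### 6.4. The construction

Let $\mathcal C$ be the set of codes of tuples consisting of a condition, a side $c<2$, and a number $x$. Let $R(p,p')$ say that:

- the condition of $p'$ extends that of $p$;
- both finite sets of $p'$ have maximum greater than the number $p$;
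- the condition of $p'$ bounds $\Theta_p$ by $x'$ on side $c'$, where $c'$ and $x'$ are the side and number listed in $p'$.

Both $\mathcal C$ and $R$ are $\Delta_1(P)$. Applying Lemma 11 twice and then Lemma 12 shows that each $p\in\mathcal C$ has an $R$-successor $p'>p$.

Start from a tuple with condition $(\emptyset,\emptyset,M)$. Lemma 2 gives an unbounded sequence
$$p_s=(F^s_0,F^s_1,X^s,c_s,x_s),\qquad s\in J.$$
There are only two sides, so for some $c<2$ we have $c_{s+1}=c$ for cofinally many $s\in J$. Put
$$G=\bigcup_{s\in J}F^s_c.$$
This set is infinite and $c$-homogeneous. It belongs to $\Delta_1(P)$, because $G\cap[0,y]=F_c^{s+1}\cap[0,y]$ for the first $s$ with $p_s\ge y$.

Given $n$, find the first $s$ with $p_s\ge n$ and $c_{s+1}=c$, and put $\beta(n)=x_{s+1}$. This is a total function in $\Delta_1(P)$.

For this $s$ and any $\sigma\prec G$, choose $s'>s$ in $J$ with $\max F_c^{s'}\ge|\sigma|$. Then $F_c^{s'}=F_c^{s+1}\cup\tau$ for some finite $c$-homogeneous $\tau\subseteq X^{s+1}$. Therefore
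$$\Theta_n(\sigma)\subseteq\Theta_{p_s}(F_c^{s'})\subseteq[0,\beta(n)].$$
By Lemma 8, $Z\oplus G$ is $t$-good. This proves Proposition 10. ∎

## 7. Proofs of Theorem A and Corollary A

**Proof of Theorem A.** Let $Y$ top $(M,S)$. Then $(M,Y)\models\mathsf B\Sigma_2+\neg\mathsf I\Sigma_2$, and in particular $M$ is nonstandard. We may assume that $d\ge2$.

Choose a nonstandard $\nu\in M$, and put
$$t_n=2d^{\,\nu-n}\qquad(n\in\omega).$$
Thus $t_n=d\,t_{n+1}$ and $t_n\ge2$. Carry out Section 4 with $q=t_0$, and let $\mathcal G\in S$ be the graph of Lemma 6.

By (1), the set $Z_0=Y$ is $t_0$-good. By external recursion on $n\in\omega$, we choose a $t_{n+1}$-good set $Z_{n+1}=Z_n\oplus G_n$, where $G_n$ is one of the following:

- a path through a given infinite binary tree in $\Delta_1(Z_n)$, by Proposition 9(a);
- a path through a given $\Delta_2(Z_n)$ tree of positive measure, by Proposition 9(b);
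- an infinite homogeneous set for a given $d$-polynomial coloring in $\Delta_1(Z_n)$, by Proposition 10.

Since $M$ is countable, we can arrange that every instance arising at any stage is eventually treated. Put
$$S^*=\bigcup_{n\in\omega}\Delta_1(Z_n).$$

The structure $(M,S^*)$ is an increasing union of models of $\mathsf{RCA}_0+\mathsf B\Sigma^0_2$ with the same first-order part, so it satisfies that theory. Being an instance and being a solution are arithmetical properties, so they do not change when sets are added. Hence $(M,S^*)$ satisfies $\mathsf{WKL}$, $2\text{-}\mathsf{WWKL}$ and $\mathsf{PRT}(d)$. It satisfies $\mathsf{CAC}$ by Proposition 1(a).

Every $Z_n$ is $2$-good, so $S^*$ contains no infinite $2$-sparse set. By Lemma 6, it contains no infinite independent set of $\mathcal G$. ∎

**Proof of Corollary A.** Suppose that $\mathsf{RCA}_0+\mathsf B\Sigma^0_2+\neg\mathsf I\Sigma^0_2$ does not prove $\forall X\,\psi(X)$, where $\psi$ is arithmetical. Take a countable model of this theory, with first-order part $M$, that contains a set $A$ with $\neg\psi(A)$. Let $B$ be a set of the model for which $\mathsf I\Sigma_2(B)$ fails.

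Apply Theorem A to $(M,\Delta_1(A\oplus B))$ with a nonstandard $d$. The extension satisfies the theory in the corollary and still satisfies $\neg\psi(A)$. This proves conservativity.

The base theory is consistent, since $\mathsf B\Sigma_2\nvdash\mathsf I\Sigma_2$ [PK]. The non-implication follows. ∎

## References

- **[ADR]** J. Avigad, E. Dean, J. Rute, *Algorithmic randomness, reverse mathematics, and the dominated convergence theorem*, Ann. Pure Appl. Logic 163 (2012).
- **[CJS]** P. Cholak, C. Jockusch, T. Slaman, *On the strength of Ramsey's theorem for pairs*, J. Symbolic Logic 66 (2001), 1–55.
- **[CSY12]** C. T. Chong, T. Slaman, Y. Yang, *$\Pi^1_1$-conservation of combinatorial principles weaker than Ramsey's theorem for pairs*, Adv. Math. 230 (2012), 1060–1077.
- **[CSY14]** C. T. Chong, T. Slaman, Y. Yang, *The metamathematics of stable Ramsey's theorem for pairs*, J. Amer. Math. Soc. 27 (2014), 863–892.
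- **[Er]** P. Erdős, *Graph theory and probability*, Canad. J. Math. 11 (1959), 34–38.
- **[FKWY]** M. Fiori-Carones, L. A. Kołodziejczyk, T. L. Wong, K. Yokoyama, *An isomorphism theorem for models of Weak König's Lemma without primitive recursion*, arXiv:2112.10876.
- **[HS]** D. Hirschfeldt, R. Shore, *Combinatorial principles weaker than Ramsey's theorem for pairs*, J. Symbolic Logic 72 (2007), 171–206.
- **[Hw]** Hwang, *$\Pi^1_1$-conservation of Ramsey's theorem for pairs over $\mathsf B\Sigma^0_2$*, 2026; cited from [Pa].
- **[Jo]** C. Jockusch, *Ramsey's theorem and recursion theory*, J. Symbolic Logic 37 (1972), 268–280.
- **[LP]** Q. Le Houérou, L. Patey, *The reverse mathematics of bounded Ramsey's theorem for pairs*, arXiv:2509.03688.
- **[Pa]** L. Patey, *The first-order part of the Ordered Variable Word theorem*, arXiv:2610.27643.
- **[PK]** J. Paris, L. Kirby, *$\Sigma_n$-collection schemas in arithmetic*, Logic Colloquium '77, North-Holland, 1978, 199–209.
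- **[PY]** L. Patey, K. Yokoyama, *The proof-theoretic strength of Ramsey's theorem for pairs and two colors*, Adv. Math. 330 (2018); arXiv:1601.00050.
- **[SS]** S. Simpson, R. Smith, *Factorization of polynomials and $\Sigma^0_1$ induction*, Ann. Pure Appl. Logic 31 (1986), 289–306.
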